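\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Moving-boundary 1-D Euler equations with bounded data]{The moving-boundary 1-D compressible Euler equations for bounded data and all time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L65, 35L80, 35Q31, 35R35, 76N10}
\keywords{compressible Euler equations, physical vacuum, free boundary regularity, entropy solutions, De Giorgi iteration}

\begin{document}

\begin{abstract}
Coutand and Shkoller solved the 1-D compressible Euler equations with a physical vacuum boundary for smooth data and a short time. We treat bounded measurable data and all times, allowing shocks. For every $\gamma>1$, we prove that every bounded entropy solution with compactly supported density satisfies the free-boundary conditions pointwise, except at countably many times. At almost every time at which the boundary accelerates, the sound speed vanishes at the square-root rate of the physical vacuum along a sequence of scales. The position and velocity of a smooth vacuum boundary are stable under $L^\infty$ perturbations of the data, and rough data with a physical vacuum produce exactly the classical initial acceleration. The proofs rest on a local sup-norm estimate in the mass variable. Its constant depends only on $\gamma$, and it needs no lower bound on the density.
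\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{The compressible Euler equations with a vacuum boundary}
A polytropic gas that fills an interval $I(t)$ with endpoints $\Gamma(t)$, and is surrounded by vacuum, obeys
\begin{subequations}\label{euler}
\begin{alignat}{2}
\rho_t+(\rho u)_x&=0 &\quad&\text{in } I(t),\label{mass}\\
(\rho u)_t+(\rho u^2+p)_x&=0&&\text{in } I(t),\label{mom}\\
p&=0&&\text{on }\Gamma(t),\label{bc1}\\
\mathcal V(\Gamma(t))&=u,&&\label{bc2}\\
(\rho,u)|_{t=0}&=(\rho_0,u_0)&&\text{on } I=(0,1).
\end{alignat}
\end{subequations}
Here $p=\rho^\gamma$ with $\gamma>1$, and $\mathcal V$ is the velocity of the endpoints. The sound speed is given by $c^2=\gamma\rho^{\gamma-1}$. We state all results for the left endpoint $X(t)$; the reflection $(x,u)\mapsto(-x,-u)$ gives those for the right one.

We call a solution \emph{classical} if $u$ and $c^2$ are $C^1$ up to the boundary, $\rho>0$ in $I(t)$, and the \emph{physical vacuum} condition $\partial_xc^2\ne0$ holds on $\Gamma(t)$. The momentum equation then ties the decay of $c$ to the acceleration of the boundary:
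\begin{equation}\label{pv}
c^2(t,x)\sim(\gamma-1)\,g(t)\,(x-X(t))\quad\text{as }x\downarrow X(t),\qquad g=-\ddot X .
\end{equation}
The main theorem of Coutand and Shkoller \cite{CS1} provides a classical solution on a short time-interval, for data with sufficiently many derivatives. Such a solution need not last, since shocks can form and run into the vacuum. This paper describes the boundary with no assumption on the shocks or on the smoothness of the data.

\subsection{Entropy solutions}
Set
\[
\theta=\frac{\gamma-1}2,\qquad \lambda=\frac{3-\gamma}{2(\gamma-1)},\qquad
\sigma=\frac c\theta,\qquad w=u+\sigma,\qquad z=u-\sigma .
\]
Let $\langle\cdot\rangle$ denote the average over $s\in[-1,1]$ with weight $(1-s^2)^\lambda$. For convex $f:\R\to\R$ define
\[
E_f=\rho\,\langle f(u+\sigma s)\rangle,\qquad
Q_f=\rho\,\langle(u+\theta\sigma s)f(u+\sigma s)\rangle .
\]
Throughout, the data $\rho_0\ge0$ and $u_0$ belong to $L^\infty(\R)$, and $\rho_0$ has compact support and mass $\cM>0$. An \emph{entropy solution} is a pair $\rho\ge0$, $u$ in $L^\infty((0,\infty)\times\R)$ such that
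\begin{equation}\label{ent}
\iint (E_f\phi_t+Q_f\phi_x)\,dx\,dt+\int E_f(\rho_0,u_0)\,\phi(0,x)\,dx\ge0
\end{equation}
for all convex $f$ and all compactly supported Lipschitz $\phi\ge0$. Since $\theta\rho\sigma^2\langle s^2\rangle=p$, the choices $f(\xi)=\pm1$, $\pm\xi$ and $\xi^2/2$ give \eqref{mass}, \eqref{mom} and the energy inequality.

For every $\gamma>1$ and all such data, an entropy solution exists \cite{DiP,DCL,LPT,LPS}. (The initial term in \eqref{ent} is inherited from the approximate solutions.) The definition makes no reference to a boundary.

\subsection{The mass variable and the moving boundary}
The function $m(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$ is Lipschitz on $[0,\infty)\times\R$, with $m_x=\rho$ and $m_t=-\rho u$. For $0\le\mu<\cM$ we set
\[
\eta(t,\mu)=\inf\{x: m(t,x)>\mu\},\qquad X(t)=\eta(t,0),\qquad d(t,\mu)=\eta(t,\mu)-X(t).
\]
Thus $\eta$ is the Lagrangian position, $X(t)$ is the left end of the support of $\rho$, and $d(t,\mu)$ is the thickness of the outermost layer of mass $\mu$. We write $\dot X$ for the right derivative.

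We give $(\rho,\rho u)$ its Lebesgue values and discard the null set of points that are not Lebesgue points. \emph{Statements about $u$, $w$ and $z$ concern only points where $\rho>0$.} A bound on these functions or on $c$ that holds almost everywhere in an open set then holds at all remaining points of that set.

\subsection{The main results}
Unless stated otherwise, $C$ denotes a positive constant depending only on $\gamma$.

\begin{theorem}[The boundary conditions hold for all time]\label{thm1}
Let $\gamma>1$. Every entropy solution has the following properties.
\begin{enumerate}
\item[(i)] $X$ is Lipschitz and concave on $[0,\infty)$. As $\mu\to0$,
\[
\frac2{\mu^2}\int_{\{m<\mu\}}\rho p\,dx\ \rightharpoonup\ -\ddot X\quad\text{in }\mathcal D'(0,\infty).
\]
\item[(ii)] If $0<\tau\le t_0$ and $0<\mu<\cM$, then on the set $\{|t-t_0|<\tau/4,\ m<\mu/2\}$,
\begin{equation}\label{main}
|u-\dot X(t_0)|+c\le C\Big(\frac{d(t_0,\mu)}\tau+\osc_{(t_0-\tau,t_0+\tau)}\dot X\Big).
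\end{equation}
\item[(iii)] At every $t_0>0$ at which $X$ is differentiable,
\[
\rho(t,x)\to0\quad\text{and}\quad u(t,x)\to\dot X(t_0)\qquad\text{as }(t,x)\to(t_0,X(t_0)).
\]
\end{enumerate}
In particular, for all bounded data \eqref{euler} has a global weak solution that satisfies \eqref{bc1} and \eqref{bc2} pointwise, outside a countable set of times.
\end{theorem}

Since $\dot X$ is monotone, the pointwise acceleration $g(t)=-\frac{d}{dt}\dot X(t)\ge0$ exists for almost every $t$. The next result is a form of \eqref{pv} for arbitrary entropy solutions.

\begin{theorem}[The physical vacuum rate]\label{thm2}
Every entropy solution has the following properties.
\begin{enumerate}
\item[(i)] For almost every $t>0$,
\[
\limsup_{x\downarrow X(t)}\frac{|u(t,x)-\dot X(t)|^2+c^2(t,x)}{d(t,2m(t,x))}\le Cg(t).
\]
\item[(ii)] Let $t_0>0$ be any time at which $g=g(t_0)$ exists and is positive. Let $S(\ell)$ be the supremum of $c^2$ over $\{|t-t_0|<\sqrt{\ell/g},\ x-X(t)<\ell\}$. Then
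\[
\liminf_{\ell\to0}\frac{S(\ell)}\ell\le Cg,\qquad \limsup_{\ell\to0}\frac{S(\ell)}\ell\ge \frac gC .
\]
\end{enumerate}
\end{theorem}

As $S$ is monotone, (ii) yields a sequence $\ell_j\to0$ along which $S(\ell_j)$ is comparable to $g\ell_j$. The denominator in (i) is comparable to $x-X(t)$ whenever the density is comparable to a power of that distance.

The last two theorems connect this boundary to the one constructed in \cite{CS1}.

\begin{theorem}[Stability of the boundary]\label{thm3}
Let $(\bar\rho,\bar u)$ be a classical solution of \eqref{euler} on $[0,T]$, with left boundary $\bar X$. Let $(\rho^n,u^n)$ be entropy solutions such that $\rho^n_0=0$ outside $I$ and $(\rho_0^n,u_0^n)\to(\bar\rho_0,\bar u_0)$ in $L^\infty(I)$. Then $(\rho^n,\rho^nu^n)\to(\bar\rho,\bar\rho\bar u)$ in $L^1((0,T)\times\R)$, and
\[
X^n\to\bar X\ \text{ uniformly on }[0,T],\qquad \dot X^n\to\dot{\bar X}\ \text{ locally uniformly on }(0,T).
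\]
In particular, every entropy solution with data $(\bar\rho_0,\bar u_0)$ coincides with the classical solution on $[0,T]$.
\end{theorem}

\begin{theorem}[Physical vacuum data without derivatives]\label{thm4}
Suppose that $\rho_0=0$ for $x<0$ and that, for some $g>0$ and $v_0\in\R$,
\[
c_0^2(x)=(\gamma-1)gx+o(x),\qquad u_0(x)=v_0+o(\sqrt x)\qquad\text{as }x\downarrow0 .
\]
Then every entropy solution satisfies $\dot X(t)=v_0-gt+o(t)$ as $t\downarrow0$.
\end{theorem}

\begin{remark}
The exceptional times in Theorem \ref{thm1} do occur. Release a uniform slab from rest at a small time $t_1>0$, and extend the two rarefaction waves to $[0,t_1)$ by time reversal. Then $X$ has a corner at $t_1$, and $\rho$ does not tend to zero there. For $\gamma=3$ this example appears in \cite{Se}.
\end{remark}

\begin{remark}
Theorem \ref{thm2} falls short of the exact limit \eqref{pv} at almost every time, which we have not been able to prove. We also do not exclude vacuum between the two outer boundaries, and we do not prove uniqueness when there is no classical solution.
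\end{remark}

\subsection{Earlier results on the vacuum boundary}
The physical vacuum was singled out by Liu \cite{Liu}. Short-time well-posedness is due to Jang and Masmoudi \cite{JM1,JM2} and to Coutand and Shkoller \cite{CS1,CS2}. Ifrim and Tataru \cite{IT} obtained a Hadamard theory in weighted Sobolev spaces, of order greater than $3+\frac1{\gamma-1}$ in one dimension; see \cite{LL} for variable entropy. Global smooth solutions were constructed by Sideris \cite{Sid}, near his affine motions in \cite{HJ,ShS}, and for expanding gases of small density in \cite{PHJ}. Gradient blow-up at a resting vacuum boundary is studied in \cite{JLM}. All of these works concern flows without shocks.

The obstacles to $BV$ estimates near vacuum go back to Liu and Smoller \cite{LS}. Compensated compactness \cite{DiP,DCL,LPT,LPS} avoids them but, as Serre points out in \cite[Section 3]{Se}, gives no information at the front. Serre therefore includes in his definition of an admissible flow that the fronts are concave or convex, and that $\rho\to0$ at almost every boundary point. Theorem \ref{thm1} shows that these two properties are automatic at the outer fronts.

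Several of our tools are borrowed. De Giorgi's iteration was applied to scalar conservation laws by Silvestre \cite{Sil}, and combined with a determinant inequality by Serre and Silvestre \cite{SS}. Golding \cite{Go} used it for \eqref{mass}--\eqref{mom} with $\gamma=3$, to obtain semicontinuity of the Riemann invariants. Lemma \ref{inter} is the interaction estimate of Varadhan; see \cite{GP}. Lemma \ref{oleinik} uses Kru\v zkov's idea of doubling the variables. Lemma \ref{rel} is the relative energy method of Dafermos and DiPerna (see \cite{Da}, and \cite{GJW} for flows with vacuum), so the new content of Theorem \ref{thm3} is the convergence of the boundary. An energy norm cannot detect a thin, fast layer of gas running ahead of the bulk.

The main new ingredient is Proposition \ref{key}. There we run the iteration with respect to the measure $\rho p\,dx\,dt$, on boxes defined by the mass variable. These two choices make it insensitive to vacuum. Near the boundary, the momentum equation bounds this same measure by the acceleration.

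\section{Notation and basic properties of entropy solutions}

\subsection{Symmetries and flux bounds}
The class of entropy solutions is invariant under reflection, under the Galilean maps $(x,u)\mapsto(x-x_0-vt,u-v)$, and under the scalings
\begin{equation}\label{scale}
(u,\sigma)(t,x)\mapsto \frac ab\,(u,\sigma)(at,bx),\qquad a,b>0 .
\end{equation}
Put $\kappa=\max(1,\theta)$. For $f\ge0$ we have
\begin{equation}\label{speed}
|Q_f-uE_f|\le\theta\sigma E_f,\qquad |Q_f|\le\kappa(|u|+\sigma)E_f .
\end{equation}
Let $(E^+_k,Q^+_k)$ and $(E^-_k,Q^-_k)$ be the pairs generated by $(\xi-k)_+$ and $(k-\xi)_+$. Where $\rho>0$, the first vanishes exactly when $w\le k$, and the second exactly when $z\ge k$. The identity $Q_f-uE_f=\theta\rho\sigma\langle s\,(f(u+\sigma s)-f(u))\rangle$ gives
\begin{equation}\label{flux}
0\le Q_k^+-uE_k^+\le p,\qquad -p\le Q_k^--uE_k^-\le0 .
\end{equation}
We shall also use
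\begin{equation}\label{dm}
E_f\,m_t+Q_f\,m_x=\rho\,(Q_f-uE_f).
\end{equation}
By \eqref{mass}, the support of $\rho$ spreads with speed at most $\|u\|_\infty$. Test functions therefore need not have compact support in $x$.

\subsection{The maximum principle}

\begin{lemma}\label{max}
{\rm(a)} Let $f$ be convex and $\psi\ge0$ Lipschitz, with $E_f\psi_t+Q_f\psi_x\le0$ a.e.\ for $t_1<t<t_2$. Then $\int E_f\psi\,dx$ is nonincreasing on $(t_1,t_2)$, outside a null set of times. If $t_1=0$, it is bounded by its initial value.

{\rm(b)} Suppose that $|u|+\sigma\le\Lambda$ on $\{t<T,\ x<R\}$ and that $z_0\ge k$ for $x<R$. Then $z\ge k$ on $\{t<T,\ x<R-\kappa\Lambda t\}$. The same holds for the inequality $w\le k$.
\end{lemma}

\begin{proof}
For (a), take $\phi=\chi(t)\psi$ in \eqref{ent}. For (b), apply (a) to $E_k^\mp$ and $\psi=(R-\kappa\Lambda t-x)_+$, using \eqref{speed}.
\end{proof}

Letting $R\to\infty$, we see that $|u|+\sigma=\max(w,-z)$ never exceeds its initial supremum.

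\subsection{The center of mass of a boundary layer}
For $0<\mu<\cM$ let
\[
Y_\mu(t)=\frac2{\mu^2}\int_0^\mu(\mu-\nu)\,\eta(t,\nu)\,d\nu=\frac2{\mu^2}\int x\,(\mu-m)_+\,m_x\,dx .
\]
Since $\eta(t,\cdot)$ is nondecreasing,
\begin{equation}\label{Yd}
(1-\nu/\mu)^2\,d(t,\nu)\le Y_\mu(t)-X(t)\le d(t,\mu)\qquad(0\le\nu\le\mu).
\end{equation}

\begin{lemma}\label{com}
The functions $\eta(\cdot,\mu)$ are uniformly Lipschitz, and $d(\cdot,\mu)\to0$ locally uniformly as $\mu\to0$. Moreover,
\begin{equation}\label{Y}
\dot Y_\mu=\frac2{\mu^2}\int(\mu-m)_+\,\rho u\,dx,\qquad
\ddot Y_\mu=-\frac2{\mu^2}\int_{\{m<\mu\}}\rho p\,dx .
\end{equation}
If $0<\tau\le t_0$ and $|Y_\mu|\le\ell$ on $[t_0-\tau,t_0+\tau]$, then
\begin{equation}\label{press}
\iint_{\{|t-t_0|<\tau/2,\ m<\mu\}}\rho p\,dx\,dt\le \frac{4\mu^2\ell}\tau .
\end{equation}
\end{lemma}

\begin{proof}
With $\Lambda=\|u\|_\infty$ we have $|m_t|\le\Lambda m_x$, so $m(t',x+\Lambda|t-t'|)\ge m(t,x)$. This is the Lipschitz bound. As $\eta(t,\cdot)$ is right-continuous, Dini's theorem gives the convergence of $d$.

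The function $h=(\mu-m)_+$ satisfies $h_t+uh_x=0$ and $h_x=-\rho\mathbf 1_{\{m<\mu\}}$ a.e. Testing \eqref{mass} with $\chi(t)xh$ and \eqref{mom} with $\chi(t)h$ gives \eqref{Y}. In particular $Y_\mu$ is concave. Under the last hypothesis, it follows that $|\dot Y_\mu|\le4\ell/\tau$ for $|t-t_0|\le\tau/2$, and integrating $\ddot Y_\mu$ yields \eqref{press}.
\end{proof}

\section{Three bilinear inequalities}

We write $\|\nu\|$ for the total variation of a measure $\nu$.

\begin{lemma}[Interaction estimate]\label{inter}
For $i=1,2$ let $(E_i,Q_i)$ be bounded and compactly supported in $\R^2$, with $E_i\ge0$. Suppose that $\nu_i=\partial_tE_i+\partial_xQ_i$ is a finite measure. Then
\[
\iint(E_1Q_2-E_2Q_1)\,dx\,dt\le2\|\nu_1\|\,\|\nu_2\| .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that the fields are smooth. Then $\int E_i\,dx\le\|\nu_i\|$ at each time, and
\begin{multline*}
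\frac d{dt}\iint_{x<y}E_1(x)E_2(y)\,dx\,dy=\int(E_1Q_2-E_2Q_1)\,dx\\
+\iint_{x<y}\big(\nu_1(x)E_2(y)+E_1(x)\nu_2(y)\big)\,dx\,dy .
\end{multline*}
Integration over $t\in\R$ gives the result.
\end{proof}

The next lemma bounds the determinant from below, uniformly as $\rho\to0$.

\begin{lemma}\label{det}
For $\delta>0$, the quantity $\Delta=E^+_kQ^+_{k+\delta}-E^+_{k+\delta}Q^+_k$ is nonnegative. If $w\ge k+2\delta$ and $\sigma,\delta\le\Omega$, then
\[
\Delta\ge C^{-1}\,\delta\,(\delta/\Omega)^{2\lambda+4}\,\rho p .
\]
\end{lemma}

\begin{proof}
Let $f_1=(\cdot-k)_+$, $f_2=(\cdot-k-\delta)_+$, $\xi=u+\sigma s$ and $\xi'=u+\sigma s'$. Averaging in both $s$ and $s'$ and symmetrizing, we find
\[
\Delta=\tfrac12\theta\rho^2\,\big\langle\!\big\langle(\xi'-\xi)\big(f_1(\xi)f_2(\xi')-f_2(\xi)f_1(\xi')\big)\big\rangle\!\big\rangle .
\]
The integrand is nonnegative, because $f_2/f_1$ is nondecreasing where $f_1>0$. It equals $\delta\sigma^2(s-s')^2$ when $\xi,\xi'\ge k+\delta$. Under the stated hypotheses, this is the case for $s,s'\ge1-\delta/\Omega$. That square contributes at least $C^{-1}(\delta/\Omega)^{2\lambda+4}$ to $\langle\!\langle(s-s')^2\rangle\!\rangle$. Finally, $\rho\sigma^2$ is a constant multiple of $p$.
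\end{proof}

The third inequality says that a gas with small sound speed cannot expand quickly. It is needed only for the lower bound in Theorem \ref{thm2}(ii).

\begin{lemma}\label{oleinik}
Suppose that $\sigma\le\bar\sigma$ on $\{t_1<t<t_2,\ m<\mu\}$. Then for a.e.\ $(t,x,y)$ with $t_1<t<t_2$, $x<y$ and $m(t,y)<\mu$,
\[
w(t,y)-z(t,x)\le2\bar\sigma+\frac{y-x}{t-t_1} .
\]
\end{lemma}

\begin{proof}
Fix $k\in\R$ and $V>0$, and put $k'=k+2\bar\sigma+V$. Let $(E_1,Q_1)=(E_k^-,Q_k^-)$, evaluated at $(t,x)$. Let $(E_2,Q_2)=(\mu-m)_+(E^+_{k'},Q^+_{k'})$, evaluated at $(t,y)$. Both fields have nonpositive divergence, the second by \eqref{flux} and \eqref{dm}. Mollifying each field and passing to the limit, we obtain
\[
\partial_t(E_1E_2)+\partial_x(Q_1E_2)+\partial_y(E_1Q_2)\le0 .
\]
On $t_1<t<t_2$ we test this with $(t_2-t)\,\Theta\,h_\ep$, where
\[
\Theta=(V(t-t_1)-y+x)_+,\qquad h_\ep=\min\{1,(y-x)_+/\ep\}.
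\]
Where $x<y$ and $E_1E_2>0$, we have $u(t,x)<k+\bar\sigma$ and $u(t,y)>k'-\bar\sigma$. By \eqref{flux}, the derivatives of $\Theta$ therefore produce the factor
\[
VE_1E_2+Q_1E_2-E_1Q_2\le\big(V+u(t,x)-u(t,y)\big)E_1E_2\le0 .
\]
As $\ep\to0$, the terms with derivatives of $h_\ep$ converge to a weighted integral of $E_1Q_2-Q_1E_2$ over $x=y$, by continuity of translations in $L^2$. This integral vanishes, since $z<k$ and $w>k'$ cannot hold at the same point of $\{m<\mu\}$.

The remaining term gives $E_1E_2=0$ a.e.\ on $\{0<y-x<V(t-t_1)\}$. We conclude by letting $k$ and $V$ range over the rationals.
\end{proof}

\section{A sup-norm estimate which is independent of the data}

Given $0<T\le t_0$, $0\le m_0\le\cM$ and $0<M\le\cM$, define the boxes
\[
B_a=\{(t,x):\ |t-t_0|<aT,\ |m-m_0|<aM,\ \rho>0\},\qquad 0<a\le1 .
\]

\begin{proposition}\label{key}
If $|x|\le L$ a.e.\ on $B_1$, then
\[
\sup_{B_{1/2}}\,(|u|+\sigma)\le CA,\qquad\text{where}\quad A=\frac LT+\frac1{M^2}\iint_{B_1}\rho p\,dx\,dt .
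\]
\end{proposition}

\begin{proof}
Let $\Omega(a)=\sup_{B_a}(|u|+\sigma)$, which is finite. We shall find $C_0=C_0(\gamma)\ge32$ such that
\begin{equation}\label{half}
\Omega(a)\le\max\Big\{\frac{\Omega(b)}2,\ \frac{C_0A}{(b-a)^2}\Big\}\qquad\text{for }\tfrac12\le a<b\le1 .
\end{equation}
Iterating \eqref{half} along $a_j=1-\frac12(\frac34)^j$ then gives $\Omega(\frac12)\le64C_0A$.

Write $\Omega=\Omega(b)$ and $h=b-a$. In proving \eqref{half} we may assume that
\begin{equation}\label{large}
\Omega\ge C_0A/h^2 .
\end{equation}
By reflection, it suffices to show that $w\le\Omega/2$ on $B_a$.

\smallskip\noindent\emph{Step 1. Cut-off functions.} Let
\[
s_1=\frac{t-t_0}T,\qquad s_2=-\frac{t-t_0}T+\frac{hx}{4L},\qquad s_3=\frac{|m-m_0|}M .
\]
The level sets of $s_2$ are tilted so that fast gas crosses them outwards. For $n\ge0$ put
\[
b_n=a+\tfrac h4(1+2^{-n}),\qquad k_n=\tfrac\Omega2-\tfrac\Omega4\,2^{-n},\qquad
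G_n=B_1\cap\{s_1,s_2,s_3<b_n\},
\]
and
\[
D_n=\iint_{G_n\cap\{w>k_n\}}\rho p\,dx\,dt .
\]
Since $|x|\le L$ on $B_1$, we have $B_a\subset G_n\subset B_{b-h/4}$ up to null sets.

Let $\zeta_n$ equal $1$ on $(-\infty,b_{n+1}]$, vanish on $[b_n,\infty)$, and be affine in between. Set $\psi_n=\zeta_n(s_1)\zeta_n(s_2)\zeta_n(s_3)$. For $k\in[k_n,\Omega/2]$ write $(E,Q)=(E_k^+,Q_k^+)$. In the strip $|t-t_0|<T$, the field $\psi_n(E,Q)$ vanishes a.e.\ outside $G_n$. We extend it by zero to a compactly supported field on $\R^2$, and denote its divergence by $\nu$.

\smallskip\noindent\emph{Step 2. The inflow is controlled by $D_n$.} We claim that
\begin{equation}\label{inflow}
E\,\partial_ts_i+Q\,\partial_xs_i\ge-\frac CM\,\rho p\,\mathbf 1_{\{w>k_n\}}\quad\text{a.e.\ on }G_n,\quad i=1,2,3 .
\end{equation}
We may assume $w>k$, since otherwise $E=Q=0$. For $i=1$ the left side is nonnegative. For $i=3$ the claim follows from \eqref{flux} and \eqref{dm}.

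For $i=2$, put $V=4L/(hT)$, so that $V\le\Omega/8$ by \eqref{large}. By \eqref{flux}, the left side is
\[
\frac h{4L}(Q-VE)\ge\frac h{4L}(u-V)E .
\]
This is nonnegative unless $u<V$. In that case $\sigma=w-u>\Omega/8$, which has two consequences. First,
\[
(V-u)E\le2\rho\Omega^2\le Cp .
\]
Second, $\sup_{B_b}\rho\le8^{1/\theta}\rho$. Almost every time slice of $B_b$ carries mass at least $M/2$ and has length at most $2L$. Hence $M\le4L\sup_{B_b}\rho$, and so $1/L\le C\rho/M$. This proves \eqref{inflow}.

By \eqref{ent}, $\nu$ is a measure and $\nu\le E\,\partial_t\psi_n+Q\,\partial_x\psi_n$. Its total mass is zero, so $\|\nu\|$ is twice the mass of its positive part. Since $-2^{n+3}/h\le\zeta_n'\le0$, \eqref{inflow} gives
\begin{equation}\label{nu}
\|\nu\|\le\frac{C2^n}{hM}\,D_n .
\end{equation}

\smallskip\noindent\emph{Step 3. The iteration.} Let $\delta=\frac12(k_{n+1}-k_n)=2^{-n-4}\Omega$. Apply Lemma \ref{inter} to the two fields of Step 1 with $k=k_n$ and $k=k_n+\delta$. On $G_{n+1}$ we have $\psi_n=1$ and $\sigma\le\Omega$. Lemma \ref{det} and \eqref{nu} therefore yield
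\[
2^{-(2\lambda+5)n}\,\Omega\,D_{n+1}\le\frac{C4^n}{h^2M^2}\,D_n^2 .
\]
Thus $e_n=D_n/(h^2M^2\Omega)$ satisfies $e_{n+1}\le C_1^{n+1}e_n^2$ for some $C_1=C_1(\gamma)\ge6$. By \eqref{large}, $e_0\le1/C_0$. With $C_0=C_1^2$, induction gives $e_n\le C_1^{-n-2}\to0$. Hence the integral of $\rho p$ over $B_a\cap\{w>\Omega/2\}$ vanishes. Since $\rho>0$ on $B_a$, this set is null.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Concavity}
By \eqref{Yd} and Lemma \ref{com}, the concave functions $Y_\mu$ converge locally uniformly to the Lipschitz function $X$. Together with \eqref{Y}, this proves (i).

\subsection{The estimate at the boundary}
After a Galilean transformation, $X(t_0)=\dot X(t_0)=0$. Let
\[
\ell=d(t_0,\mu)+\tau\osc_{(t_0-\tau,t_0+\tau)}\dot X .
\]
For $|t-t_0|\le\tau$ we have $-\ell\le X(t)\le0$. By \eqref{Yd} and concavity,
\[
-\ell\le Y_\mu(t)\le2Y_\mu(t_0)-Y_\mu(2t_0-t)\le3\ell .
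\]
Using \eqref{Yd} again, we get $d(t,3\mu/4)\le64\ell$. Proposition \ref{key} thus applies with
\[
T=\tau/2,\qquad m_0=\mu/4,\qquad M=\mu/2,\qquad L=64\ell,
\]
and \eqref{press} shows that $A\le C\ell/\tau$. Since $\rho=0$ a.e.\ on $\{m=0\}$, this proves (ii).

\subsection{The boundary conditions}
If $X$ is differentiable at $t_0$, then $\dot X$ is continuous there. The right side of \eqref{main} can then be made arbitrarily small by choosing first $\tau$ and then $\mu$. The set on which \eqref{main} holds is a neighborhood of $(t_0,X(t_0))$, because $m$ is continuous. This proves (iii). \qed

\smallskip
Every neighborhood of a boundary point contains gas, so (iii) has the following consequence.
\begin{equation}\label{trace}
\text{If $z\ge k$ near the boundary for $t_1<t<t_2$, then $\dot X\ge k$ on $(t_1,t_2)$.}
\end{equation}

\section{Proof of Theorem \ref{thm2}}

\subsection{The upper bounds}
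Suppose that $g(t)$ exists, and write $d^*=d(t,2m(t,x))$. Apply \eqref{main} with $t_0=t$ and let $\mu\downarrow2m(t,x)$. This gives
\[
|u(t,x)-\dot X(t)|+c(t,x)\le C\Big(\frac{d^*}\tau+2\tau g(t)+o(\tau)\Big).
\]
Now $d^*\to0$ as $x\downarrow X(t)$. Part (i) follows by taking $\tau=\sqrt{d^*/(g(t)+\ep)}$ with $\ep>0$ arbitrary.

For (ii), we use \eqref{scale} with $a=b$ to make $g=1$, and we shift time so that $t_0=0$. Then
\begin{equation}\label{par}
\dot X(t)=\dot X(0)-t+o(|t|).
\end{equation}
Let $\cQ_\tau=\{|t|<\tau,\ x-X(t)<\tau^2\}$ and $\mu_\tau=\max_{\overline{\cQ_\tau}}m$. Since $0<\mu_\tau\le\|\rho\|_\infty\tau^2$, there are arbitrarily small $\tau$ with $\mu_{2\tau}>3\mu_\tau$. For such a $\tau$, there is a time $|t_1|\le2\tau$ with $d(t_1,3\mu_\tau)\le4\tau^2$.

Apply \eqref{main} with $(t_1,12\tau,3\mu_\tau)$ in place of $(t_0,\tau,\mu)$. By \eqref{par}, we obtain $c\le C\tau$ on $\cQ_\tau$. This is the first inequality of (ii).

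\subsection{The lower bound}
We keep this normalization, and set $\alpha=2^{-15}$ and $\ep=\alpha^2/\kappa$. It suffices to derive a contradiction from the assumption that, for some small $\tau_0>0$,
\begin{equation}\label{cold}
\sigma\le\ep\tau\quad\text{on }\cQ_\tau\quad\text{for all }\tau\le\tau_0 .
\end{equation}
We shall find a layer that moves almost rigidly, so that no signal crosses it in time to accelerate the boundary.

\smallskip\noindent\emph{Step 1. Choice of the layer.} Let $\tau(\mu)$ be the least $\tau\ge0$ such that
\[
d(t,\mu)\le\alpha^2\max(|t|,\tau)^2\qquad\text{for all }|t|\le\tau_0 .
\]
By Lemma \ref{com}, $\tau(\mu)\to0$ as $\mu\to0$. Also $\alpha^2\tau(\mu)^2\ge d(0,\mu)\ge\mu/\|\rho\|_\infty$. Hence there are arbitrarily small $\mu$ with $\tau(4\mu)\le4\tau(\mu)$.

Fix such a $\mu$, and put $\tau=\tau(\mu)$ and $L=\alpha^2\tau^2$. Then
\[
d(t,4\mu)\le16L\quad\text{for }|t|\le4\tau,\qquad d(t_1,\mu)=L\quad\text{for some }|t_1|\le\tau,
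\]
the second by minimality of $\tau$. By \eqref{cold}, $\sigma\le\bar\sigma:=4\ep\tau$ on $\{|t|<4\tau,\ m<4\mu\}$.

\smallskip\noindent\emph{Step 2. The layer is almost rigid.} Put $\delta=16\alpha^2\tau$, so that $\delta\ge2\bar\sigma+8L/\tau$. For a.e.\ $|t|<2\tau$, Lemma \ref{oleinik} gives
\begin{equation}\label{mono}
w(t,y)\le z(t,x)+\delta\qquad\text{for a.e.\ }x<y\text{ with }m(t,y)<4\mu .
\end{equation}
Letting $x\downarrow X(t)$ and using Theorem \ref{thm1}(iii), we find $u\le\dot X+\delta$ on $\{m<4\mu\}$. Consequently $\min(m,4\mu)$ is nondecreasing along the curves $x=X(t)+\delta t+\mathrm{const}$.

Let $J=(t_1-\tau/32,t_1)$, so that $\delta|J|=L/2$. Since $m(t_1,X(t_1)+L)=\mu$, it follows that
\begin{equation}\label{strip}
m\le\mu\qquad\text{on }\{t\in J,\ x-X(t)\le L/2\}.
\end{equation}

Let $N(t)\ge0$ be the essential supremum of $\dot X(t)-z(t,\cdot)$ over $\{m\le\mu\}$. By \eqref{mono}, $u\le\dot X-N+\delta$ on $\{\mu<m<4\mu\}$. In the average \eqref{Y} for $\dot Y_{4\mu}$, this set has weight $9/16$. Thus
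\[
\dot Y_{4\mu}-\dot X\le\delta-N/2 .
\]
As $0\le Y_{4\mu}-X\le16L$, we get $\int_JN\,dt\le33L$. Divide $J$ into $2^9$ intervals of length $2\alpha\tau$. One of them, say $J'=(t_2-\alpha\tau,t_2+\alpha\tau)$, satisfies
\begin{equation}\label{N}
\int_{J'}N\,dt\le L/8 .
\end{equation}

\smallskip\noindent\emph{Step 3. The boundary cannot accelerate.} For $t\in J'$ let
\[
\psi=\Big(\frac L2-(x-X(t))-\int_{t_2-\alpha\tau}^t(N+\theta\bar\sigma)\,dt'\Big)_+,\qquad k=\dot X(t_2)-\frac{\alpha\tau}8 .
\]
By \eqref{N} and the bound $2\alpha\tau\theta\bar\sigma\le L/8$, the function $\psi$ is positive near the boundary throughout $J'$. Where $\psi>0$, \eqref{speed} and \eqref{strip} give $Q_k^-\ge(\dot X-N-\theta\bar\sigma)E_k^-$. By Lemma \ref{max}(a), $\int E_k^-\psi\,dx$ is therefore nonincreasing on $J'$.

By \eqref{N}, $N\le\alpha\tau/8$ on a subset of $(t_2-\alpha\tau,t_2)$ of positive measure. At those times $z\ge\dot X-N\ge k$ on $\{\psi>0\}$, so the integral vanishes. It then vanishes for a.e.\ $t\in(t_2,t_2+\alpha\tau)$, and \eqref{trace} yields
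\[
\dot X(t_2)-\dot X(t_2+\alpha\tau/2)\le\alpha\tau/8 .
\]
By \eqref{par}, the left side equals $\alpha\tau/2+o(\tau)$. This is a contradiction for small $\mu$. \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

\subsection{Convergence of the mass implies convergence of the boundary}

\begin{proposition}\label{stab}
Let $\bar X\in C^1[0,T]$ be concave with $\bar X(0)=0$. Let $\bar m\ge0$ be continuous on $[0,T]\times\R$, nondecreasing in $x$, and positive exactly where $x>\bar X(t)$. Fix $R>1+\max\bar X$. Let $(\rho^n,u^n)$ be entropy solutions with $\rho_0^n=0$ for $x<0$, such that:
\begin{enumerate}
\item[(a)] on $[0,T]\times(-\infty,R]$ we have $|u^n|+\sigma^n\le\Lambda$, and $m^n\to\bar m$ uniformly;
\item[(b)] for each $k<\dot{\bar X}(0)$ there is $\delta\in(0,1)$ such that $z_0^n\ge k$ on $(0,\delta)$ for all large $n$.
\end{enumerate}
Then $X^n\to\bar X$ uniformly on $[0,T]$, and $\dot X^n\to\dot{\bar X}$ locally uniformly on $(0,T)$.
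\end{proposition}

\begin{proof}
By (a), $\limsup X^n\le\bar X$ uniformly, and $|\dot X^n|\le\Lambda$ on $(0,T)$ for large $n$. In particular $X^n(0)\to0$. Fix $t_1\in(0,T)$ and $k<\dot{\bar X}(t_1)$. We claim that $\dot X^n\ge k$ on $(0,t_1)$ for large $n$.

The claim gives $\liminf\dot X^n\ge\dot{\bar X}$ on $(0,T)$, and then $\liminf X^n\ge\bar X$ by Fatou's lemma. Hence $X^n\to\bar X$ uniformly, and the convergence of the derivatives follows from concavity.

To prove the claim, take $\delta$ from (b). Lemma \ref{max}(b) shows that, for large $n$,
\begin{equation}\label{early}
z^n\ge k\qquad\text{on }\{t<T,\ x<\delta-\kappa\Lambda t\}.
\end{equation}
Choose $t_*\in(0,t_1)$ such that $\bar X(t)<\delta/2-\kappa\Lambda t$ on $[0,t_*]$. Given $\ep\in(0,1)$, choose $\tau<\min(t_*,T-t_1,\delta/2)$ such that $\dot{\bar X}$ varies by at most $\ep$ on intervals of length $2\tau$. Then choose $\mu>0$ such that $\bar m>2\mu$ on the curve $x=\bar X(t)+\ep\tau$.

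By (a), there are $\nu_n\to0$ such that, for large $n$,
\[
\bar X(t)\le\eta^n(t,\nu)\le\bar X(t)+\ep\tau\qquad\text{for }\nu_n\le\nu\le\mu,\quad 0\le t\le T .
\]
For $\nu<\nu_n$ we still have $\eta^n\ge-\Lambda T$. Hence $|Y_\mu^n-\bar X|\le\ep\tau$ for large $n$.

Let $t_0\in[t_*,t_1]$, and pass to the frame of the tangent line to $\bar X$ at $t_0$. For $|t-t_0|\le\tau$ we then have $|Y^n_\mu|\le2\ep\tau$, and $|x|\le2\ep\tau$ on $\{\mu/4<m^n<3\mu/4\}$. Apply \eqref{press} and Proposition \ref{key}, with time radius $\tau/2$, $m_0=\mu/2$ and $M=\mu/4$. In the original frame this gives
\[
z^n\ge\dot{\bar X}(t_0)-C\ep\qquad\text{on }\{|t-t_0|<\tau/4,\ 3\mu/8<m^n<5\mu/8\}.
\]
If $\ep$ was chosen small enough, the right side is at least $k$.

For $t\le t_*$, the set $\{m^n<\mu\}$ lies in the region \eqref{early}. Thus $E_k^-=Q_k^-=0$ on the whole strip $\{t<t_1,\ 3\mu/8<m^n<5\mu/8\}$, and $E_k^-=0$ initially on $\{m^n<\mu\}$.

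Finally, apply Lemma \ref{max}(a) with $\psi=\zeta(m^n)$, where $\zeta$ decreases from $1$ to $0$ on $[3\mu/8,5\mu/8]$. We obtain $z^n\ge k$ on $\{t<t_1,\ m^n<3\mu/8\}$, and \eqref{trace} proves the claim.
\end{proof}

\subsection{The relative energy}
Let $r=c^2/(\gamma-1)$ be the enthalpy. Then $p=P(r)$ and $\rho=P'(r)$, where $P(r)$ is a positive multiple of $r_+^{\gamma/(\gamma-1)}$. Given functions $\bar u$ and $\bar r$, with $\bar r$ of either sign, set $\bar p=P(\bar r)$, $\bar\rho=P'(\bar r)$, $\bar D=\partial_t+\bar u\partial_x$, and
\[
\cE=\tfrac12\rho(u-\bar u)^2+P(\bar r)-P(r)-P'(r)(\bar r-r),\qquad W(x)=e^{-\sqrt{1+|x|}} .
\]

\begin{lemma}\label{rel}
Let $(\rho,u)$ be an entropy solution, and let $\bar u,\bar r$ be locally Lipschitz on $[0,T]\times\R$. Suppose that, almost everywhere, $|\bar u_x|\le K$, $\bar D\bar u+\bar r_x=0$,
\[
\bar D\bar r=-(\gamma-1)\bar r\bar u_x\ \text{ on }\{\bar r>0\},\qquad |\bar D\bar r|\le K|\bar r|\ \text{ on }\{\bar r\le0\},
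\]
and $|u|+c+|\bar u|+|\bar r|^{1/2}\le K\sqrt{1+|x|}$. Then for a.e.\ $t<T$,
\[
\int\cE(t)\,W\,dx\le C(\gamma,K,T)\int\cE(0)\,W\,dx .
\]
\end{lemma}

\begin{proof}
Add to the energy inequality $(\frac12\bar u^2-\bar r)$ times \eqref{mass} and $-\bar u$ times \eqref{mom}. Using $\bar p_t+(\bar u\bar p)_x=\bar\rho\bar D\bar r+\bar p\bar u_x$, we obtain
\[
\cE_t+\cF_x\le-\bar u_x\big(\rho(u-\bar u)^2+p-\bar p\big)-(\rho-\bar\rho)\bar D\bar r,
\]
with the initial term as in \eqref{ent}, where
\[
\cF=\bar u\cE+\tfrac12\rho(u-\bar u)^3+\rho(u-\bar u)(r-\bar r).
\]
On $\{\bar r>0\}$, the quantity $p-\bar p-(\gamma-1)\bar r(\rho-\bar\rho)$ equals $(\gamma-1)(\cE-\frac12\rho(u-\bar u)^2)$. On $\{\bar r\le0\}$ we have $\cE=\frac12\rho(u-\bar u)^2+\frac p{\gamma-1}+\rho|\bar r|$. In both cases the right side of the inequality is at most $CK\cE$.

By homogeneity and convexity of $P$,
\[
\rho(r-\bar r)^2\le C(r+|\bar r|)\big(P(\bar r)-P(r)-P'(r)(\bar r-r)\big).
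\]
Hence $|\cF|\le CK\sqrt{1+|x|}\,\cE$, and $|\cF W'|\le CK\cE W$. Gronwall's inequality completes the proof.
\end{proof}

For a locally bounded sequence of solutions, $\cE\to0$ in $L^1_{\rm loc}$ implies $(\rho,\rho u)\to(\bar\rho,\bar\rho\bar u)$ in $L^1_{\rm loc}$.

\subsection{Perturbations of a classical solution}
Consider the setting of Theorem \ref{thm3}, and let $\bar g=\bar r_x(t,\bar X(t))=-\ddot{\bar X}>0$. The flow map $\varphi$ of $\bar u$ satisfies $\bar r(t,\varphi)=\bar r_0\,\varphi_x^{1-\gamma}$. Dividing by $x$ and letting $x\downarrow0$ gives $\bar g(t)=\bar g(0)\varphi_x(t,0)^{-\gamma}$, so $\log\bar g$ is Lipschitz.

For $x<\bar X(t)$ set
\[
\bar u=\dot{\bar X}(t),\qquad \bar r=\bar g(t)(x-\bar X(t)),
\]
and extend in the same way beyond the right boundary. The solutions $(\rho^n,u^n)$ are uniformly bounded by Lemma \ref{max}, so Lemma \ref{rel} applies with $K$ independent of $n$. Since the supports are uniformly bounded, it gives the convergence in $L^1$.

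The functions $m^n$ are uniformly Lipschitz, so they converge uniformly. Hypothesis (b) of Proposition \ref{stab} holds because $\bar z_0$ is continuous and $\bar z_0(0)=\dot{\bar X}(0)$. This proves Theorem \ref{thm3}. \qed

\subsection{The initial acceleration}
We turn to Theorem \ref{thm4}. By Galilean invariance we may take $v_0=0$. Then $|u_0|+\sigma_0\le K\sqrt x$ for some $K$ and all $x>0$.

Fix $T>0$, and let $\Phi(R)$ be the supremum of $|u|+\sigma$ over $\{t<T,\ x<R\}$. The inequality $\Phi(R)\le K\sqrt{2R}$ holds for all large $R$. Suppose that it holds for some $R\ge8\kappa^2K^2T^2$. Then $\kappa\Phi(R)T\le R/2$, and Lemma \ref{max}(b) shows that it holds for $R/2$. It is therefore valid for all $R\ge8\kappa^2K^2T^2$. As $T$ is arbitrary,
\begin{equation}\label{growth}
|u|+\sigma\le C\big(K^2t+K\sqrt{x_+}\big).
\end{equation}

The rescaled solutions $(u^\ep,\sigma^\ep)(t,x)=\ep^{-1}(u,\sigma)(\ep t,\ep^2x)$ also satisfy \eqref{growth}. We compare them on $[0,2]$ with the uniformly accelerated flow
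\[
\bar u=-gt,\qquad \bar r=g\big(x+\tfrac12gt^2\big),\qquad \bar X=-\tfrac12gt^2 .
\]
By the hypotheses on the data and dominated convergence, $\int\cE^\ep(0)W\,dx\to0$ as $\ep\to0$. Lemma \ref{rel} then gives $\rho^\ep\to\bar\rho$ in $L^1_{\rm loc}$.

By \eqref{growth}, the supports of $\rho^\ep$ are uniformly bounded on the left, and the functions $m^\ep$ are locally uniformly Lipschitz. Hence hypothesis (a) of Proposition \ref{stab} holds along any sequence $\ep\to0$. Hypothesis (b) holds because $z_0^\ep\ge-K\sqrt x$. We conclude that
\[
\frac{\dot X(\ep)}\ep=\dot X^\ep(1)\longrightarrow-g ,
\]
which proves Theorem \ref{thm4}. \qed

\end{document}
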